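\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\DZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\RH}{\mathbf H}
\newcommand{\up}{\uparrow}

\numberwithin{equation}{subsection}

\begin{document}

\title{Kempf's vanishing theorem for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quantum Kempf vanishing theorem to all weights, over any field
and for any value of $q$. If $L(\nu)$ is a composition factor of $\HH^n(\la)$,
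then $\nu$ is strongly linked to $w\cdot\la$ for some $w$ of length $n$ with
the same descent set as $\la$. We also divide the weights into finitely many
explicit regions, one of them the dominant cone, and find the exact top degree
of cohomology on each region in positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected semisimple group with Borel subgroup $B$, and let
$\HH^n(\la)$ be the cohomology of the line bundle on $G/B$ given by a weight
$\la$. In characteristic zero Bott's theorem says that the simple module
$L(\nu)$ occurs in $\HH^n(\la)$ exactly when $\nu=w\cdot\la$ with $l(w)=n$. Two
parts of this statement survive in characteristic $p$. Kempf's vanishing theorem
controls the degree $n$, but only for dominant $\la$. The strong linkage
principle [A2] controls $\nu$ for every $\la$, but its statement does not
involve $n$.

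\subsection{}
Both results hold for the quantum induction functor of [APW] and [AW]. Kempf
vanishing at an arbitrary root of unity in positive characteristic is the main
theorem of Ryom-Hansen's paper [RH], see also [W] and [Ka]. Strong linkage in
this generality is due to Andersen [A4].

\subsection{}
Much less is known about vanishing for other weights, even when $q=1$. Andersen
[A1] decided when $\HH^1(\la)$ vanishes, and there are calculations in rank two,
see [G] and [AK]. In type $A$, Gao and Raicu [GR] treat the incidence
correspondence, and Betti, Raicu, Romeo and Singh [BRRS] prove vanishing in low
degrees for a family of line bundles. For general $G$ the problem is described
as wide open in [A5, Remark 4.9].

\subsection{}
We prove two theorems. Both hold in all types, over every field and for every
$q$, and both contain the theorem of [RH]. Put
$$ D(\la)=\{\,i\mid\langle\la+\rho,h_i\rangle<0\,\},\qquad
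   D(w)=\{\,i\mid w\al_i<0\,\}. $$
Theorem \ref{main} says that if $L(\nu)$ is a composition factor of
$\HH^n(\la)$, then some $w$ in the Weyl group satisfies
$$ l(w)=n,\qquad D(w)=D(\la),\qquad \nu\up w\cdot\la . $$
For dominant $\la$ the second condition forces $w=1$, which is Kempf vanishing.
The third condition alone gives the strong linkage principle.

For the second theorem let $\la^\star$ be the least dominant weight $\geq\la$,
and let $J(\la)$ be the support of $\la^\star-\la$. Let $N$ be the number of
positive roots, let $N_D$ be the number of those supported on $D$, and put
$$ m(\la)=N_{D(\la)}+|J(\la)\setminus D(\la)|. $$
Theorem \ref{window} says that
$$ \HH^n(\la)=0\quad\mbox{unless}\quad m(\la)\leq n\leq N-m(-\la-2\rho). $$
For dominant $\la$ the upper bound is $0$. The bounds are optimal in a strong
sense. For the algebraic group in any characteristic $p>0$, the lower bound is
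attained on every region where $D(\la)$ and $J(\la)$ are constant, and dually
for the upper bound (Theorem \ref{sharp}). As an application we find the exact
lowest degree of cohomology in every Grassmannian Weyl chamber of type $A$.

\subsection{}
In section 3 we repeatedly replace a weight by one that is dominant for a Levi
subalgebra, and keep track of the degree. This is in the spirit of the proofs in
[A1] and [A2]. Kempf vanishing and strong linkage for dual Weyl modules are used
as input, so we give no new proof of them. For $q=1$ the weaker statement that
$\nu\leq w\cdot\la$ for some $w$ of length $n$ can also be read off from Kempf's
Grothendieck--Cousin complex [Ke]. In section 4 we construct non-zero classes by
means of the isomorphism of Andersen [A3] and Haboush [H]. The theorems are
proved in section 5.

Our conditions do not decide the vanishing of every individual $\HH^n(\la)$.
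Remark \ref{converse} shows that they are not sufficient for non-vanishing.

\section{Notation and basic properties of induction}

\subsection{}
Let $\fg$ be a complex semisimple Lie algebra with simple roots $\al_i$ and
simple coroots $h_i$, $i\in I$. We write $R^+$ for the positive roots, $Q^+$ for
the monoid they generate, $P$ for the weight lattice and $W$ for the Weyl group.
The dot action is $w\cdot\la=w(\la+\rho)-\rho$, and $\mu\leq\la$ means
$\la-\mu\in Q^+$. The invariant inner product is normalized so that short roots
have square length $2$.

A subset $J\subset I$ determines a root system $R_J$ with $N_J$ positive roots.
Their half sum is $\rho_J$, the Weyl group is $W_J$, and its longest element is
$w_J$. We put $N=N_I$ and $w_0=w_I$. The set of shortest representatives of the
cosets $wW_J$ is $W^J=\{u\mid uR_J^+\subset R^+\}$. A weight $\la$ is
$J$-dominant if $\langle\la,h_i\rangle\geq0$ for all $i\in J$.

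\subsection{}\label{facts}
Let $k$ be any field, let $q\in k^\times$, and let $U_k$ be the corresponding
specialization of the quantum group with divided powers. Let $\cC_J$ be the
category of integrable modules for the subalgebra generated by $U_k(\fb^-)$ and
the $e_i^{(r)}$, $i\in J$. A weight also denotes the one dimensional module in
$\cC_\emptyset$ that it defines. Induction $\HH^0_J:\cC_\emptyset\to\cC_J$ is
the right adjoint of restriction, and $\HH^n_J$ are its derived functors. They
agree with the corresponding functors for the Levi subalgebra. We put
$\HH^n=\HH^n_I$. In [RH] the positive Borel subalgebra is used, which changes
$\la$ into $-\la$.

We need the following facts, see [APW], [AW], [A4], and for (2) also [RH], [W].
\begin{enumerate}
\item For $J$-dominant $\la$ the module $\HH^0_J(\la)$ has a simple socle
$L_J(\la)$. These socles are all the finite dimensional simple objects of
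$\cC_J$. We write $L(\la)=L_I(\la)$.
\item For $J$-dominant $\la$ we have $\HH^n_J(\la)=0$ for $n>0$, and the
character of $\HH^0_J(\la)$ is given by Weyl's formula for $R_J$.
\item If $\langle\la,h_i\rangle=-1$, then $\HH^n_{\{i\}}(\la)=0$ for all $n$.
\item $\HH^n_J$ commutes with tensoring, on either side, by a finite dimensional
object of $\cC_J$.
\end{enumerate}
By (2) and (4), a finite dimensional $E\in\cC_J$ has $\HH^0_J(E)=E$ and
$\HH^n_J(E)=0$ for $n>0$. For $J\subset K$ and finite dimensional $M$, the
spectral sequence for induction in stages therefore reads
\begin{equation}\label{ss}
\HH^a_K(\HH^b_J(M))\Longrightarrow\HH^{a+b}_K(M).
\end{equation}
We call $\la$ \emph{degenerate} if $\langle\la,h_i\rangle=-1$ for some $i$. By
(3) and \eqref{ss} such a weight has no cohomology at all.

\subsection{}\label{link}
For $\beta\in R^+$ let $l_\beta$ be the order of $q^{(\beta,\beta)}$ if $q$ is a
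root of unity, and $0$ otherwise. If $q=1$ we may instead take
$l_\beta=\operatorname{char}k$. Let $\up_J$ be the partial order on $P$
generated by the relations
$$ \mu\up_J\la\quad\mbox{if}\quad
\mu=s_\beta\cdot\la+rl_\beta\beta\leq\la\quad\mbox{with }\beta\in R_J^+,\
r\in\DZ. $$
We write $\up$ for $\up_I$. We use the following case of strong linkage, see
[A2] and [A4]:
\begin{equation}\label{SL}
\mbox{if $L_J(\mu)$ is a composition factor of $\HH^0_J(\la)$, then }
\mu\up_J\la .
\end{equation}
The proofs below also work with all $l_\beta$ replaced by $1$. In that case
$\up$ is just $\leq$ and \eqref{SL} is trivial.

The map $-w_0$ preserves $\up$. Conjugating the reflections in the definition we
get
\begin{equation}\label{U1}
\mu\up_J\la\ \Longrightarrow\ u\cdot\mu\up u\cdot\la\qquad\mbox{for }u\in W^J.
\end{equation}
If $\la$ is $J$-dominant and $z\in W_J$, a reduced expression for $z$ shows that
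$z\cdot\la\up_J\la$. Hence
\begin{equation}\label{U2}
uz\cdot\la\up u\cdot\la\qquad\mbox{for $u\in W^J$, $z\in W_J$ and $\la$
$J$-dominant}.
\end{equation}

\subsection{}
We also need Serre duality. It is proved in [APW] and [AW] under restrictions on
$q$, so we include an argument that uses only \ref{facts}.

\begin{lemma}\label{serre}
For all $\la$, $J$ and $n$ we have
$\HH^n_J(\la)^*\cong\HH_J^{N_J-n}(-\la-2\rho_J)$.
\end{lemma}

\begin{proof}
Let $\RH$ be the total derived functor of $\HH^0_J$. Call a module \emph{null}
if it has the form $E\otimes(-\rho)$, with $E\in\cC_{\{i\}}$ finite dimensional
and $i\in J$. By \ref{facts} (3), (4) the functor $\RH$ kills null modules.

Let $x\in P$ and $i\in J$. If $\langle x,h_i\rangle=0$, then $x-\rho$ is null.
If $\langle x,h_i\rangle>0$, consider the null module
\begin{equation}\label{string}
\HH^0_{\{i\}}(x)\otimes(-\rho).
\end{equation}
It has $s_ix-\rho$ as a submodule and $x-\rho$ as a quotient. Its other
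composition factors have the form $y-\rho$ with $y\in x+\DZ\al_i$ and $|y|<|x|$.

Let $\mathcal T$ be a class of finite dimensional modules that contains the
third term of a short exact sequence whenever it contains the other two. Assume
that it contains the null modules and all $\HH^0_J(\mu)$. We show by induction
on $|x|$ that $x-\rho\in\mathcal T$, so that $\mathcal T$ contains every finite
dimensional module. By \eqref{string} we may move $x$ within its $W_J$-orbit and
assume that it is $J$-dominant. Then $\mu=x-\rho$ is null or $J$-dominant. In
the second case the weights $\mu'\neq\mu$ of $\HH^0_J(\mu)$ satisfy
$|\mu'+\rho|<|x|$, and so $\mu\in\mathcal T$.

A $J$-dominant $\mu\in\DZ R_J$ has $|\mu+\rho|\geq|\rho|$. The same induction
therefore gives $\RH(x-\rho)=0$ for $x\in\rho+\DZ R_J$ with $|x|<|\rho|$. Now
\eqref{string} with $x=w\rho$ shows that
$\RH(s_iw\cdot0)\cong\RH(w\cdot0)[-1]$ whenever $s_iw>w$ in $W_J$. Thus
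$\omega=w_J\cdot0=-2\rho_J$ satisfies $\RH(\omega)\cong k[-N_J]$.

Adjunction and the evaluation $M^*\otimes M\to k$ give natural maps
$$ \RH(\omega\otimes M^*)\otimes\RH(M)\to\RH(\omega\otimes M^*\otimes M)\to
\RH(\omega)\cong k[-N_J]. $$
They define a morphism of exact functors
$\RH(\omega\otimes M^*)\to\RH(M)^*[-N_J]$. It is an isomorphism for $M\in\cC_J$
by \ref{facts} (4). If $M=E\otimes(-\rho)$ is null, then
$\omega\otimes M^*=(\rho-2\rho_J)\otimes E^*$. Since
$\langle\rho-2\rho_J,h_i\rangle=-1$ for $i\in J$, both sides vanish. So the
morphism is an isomorphism for all finite dimensional $M$.
\end{proof}

\section{Descents and strong linkage}

\subsection{}
The following Lemma is the inductive step in both vanishing theorems.

\begin{lemma}\label{step}
Let $L(\nu)$ be a composition factor of $\HH^n(\la)$ and let $J\subset D(\la)$.
Then $L(\nu)$ is a composition factor of $\HH^{n'}(\mu)$ for some
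$n'\leq n-N_J$ and some $J$-dominant $\mu$ with $\mu\up_Jw_J\cdot\la$. Moreover
$\mu-\la\in Q^+\cap\DZ R_J$.
\end{lemma}

\begin{proof}
Put $\eta=w_J\cdot\la$. The weights $\eta$ and $-\la-2\rho_J=-w_J\eta$ are
$J$-dominant. By Lemma \ref{serre} and \ref{facts} (2) we have $\HH^b_J(\la)=0$
for $b\neq N_J$, and $\HH_J^{N_J}(\la)$ has the character of $\HH^0_J(\eta)$. So
\eqref{ss} gives $\HH^n(\la)\cong\HH^{n-N_J}(\HH_J^{N_J}(\la))$. By \eqref{SL}
it follows that $L(\nu)$ is a composition factor of $\HH^{n'}(L_J(\mu))$ for
some $n'\leq n-N_J$ and some $J$-dominant $\mu\up_J\eta$.

Choose such a pair with $n'$ minimal and consider
$$ 0\to L_J(\mu)\to\HH^0_J(\mu)\to C\to0. $$
The composition factors $L_J(\mu')$ of $C$ satisfy $\mu'\up_J\eta$. By
minimality $L(\nu)$ does not occur in $\HH^{n'-1}(C)$. Hence it occurs in
$\HH^{n'}(\HH^0_J(\mu))$, which is $\HH^{n'}(\mu)$ by \eqref{ss}.

Finally $\mu-\la$ lies in $\DZ R_J$ and is $J$-dominant, so it lies in $Q^+$.
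\end{proof}

\subsection{}
For a non-degenerate $\la$ and a dominant $\nu$ we define
$$ \Omega(\la,\nu)=\{\,w\in W\mid D(w)=D(\la),\ \nu\up w\cdot\la\,\}. $$

\begin{proposition}\label{lower}
If $L(\nu)$ is a composition factor of $\HH^n(\la)$, then $\Omega(\la,\nu)$ has
an element of length at most $n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The weight $\la$ is non-degenerate because it has
cohomology. Put $D=D(\la)$. If $D$ is empty, then $\la$ is dominant, $n=0$, and
$1\in\Omega(\la,\nu)$ by \eqref{SL}.

Otherwise take $\mu$ and $n'<n$ from Lemma \ref{step} with $J=D$, and put
$\eta=w_D\cdot\la$. By induction there is $u\in\Omega(\mu,\nu)$ with
$l(u)\leq n-N_D$. Since $\mu$ is $D$-dominant, $D(u)$ does not meet $D$, that
is, $u\in W^D$. Hence $\nu\up u\cdot\mu\up u\cdot\eta$ by \eqref{U1}.

Now replace $u$ by an element of minimal length in
$\{u\in W^D\mid\nu\up u\cdot\eta\}$, and put $w=uw_D$. Then $l(w)\leq n$,
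$\nu\up w\cdot\la$ and $D(w)\supset D$. Suppose that there is
$i\in D(w)\setminus D$. The root $\beta=w_D\al_i$ is positive and satisfies
$$ u\beta<0,\qquad
\langle\eta+\rho,\beta^\vee\rangle=\langle\la+\rho,h_i\rangle>0. $$
It follows that $l(us_\beta)<l(u)$. It also follows that
$$ us_\beta\cdot\eta=u\cdot\eta-\langle\eta+\rho,\beta^\vee\rangle\,u\beta
\ \geq\ u\cdot\eta. $$
These two weights are exchanged by the dot action of $s_{u\beta}$, so
$u\cdot\eta\up us_\beta\cdot\eta$. Let $u'\in W^D$ represent the coset
$us_\beta W_D$. Then $us_\beta\cdot\eta\up u'\cdot\eta$ by \eqref{U2}. So
$\nu\up u'\cdot\eta$ and $l(u')<l(u)$, against the choice of $u$. Thus $D(w)=D$.
\end{proof}

\subsection{}
To pass from inequalities to an equality for the length we use the next Lemma.

\begin{lemma}\label{interval}
The lengths of the elements of $\Omega(\la,\nu)$ form an interval of integers.
\end{lemma}

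\begin{proof}
Choose a regular point $x\in P\otimes\mathbb R$ so close to $\la+\rho$ that
every coroot not vanishing on $\la+\rho$ has the same sign on both. Let $w_x$ be
the element of $W$ that makes $x$ dominant. Let $w\in\Omega(\la,\nu)$ with
$w\neq w_x$, and choose $i$ with $\langle wx,h_i\rangle<0$. We claim that
$s_iw\in\Omega(\la,\nu)$.

We have $\langle w(\la+\rho),h_i\rangle\leq0$, so $w\cdot\la\up s_iw\cdot\la$.
Moreover $D(s_iw)=D(w)$ unless $w\al_j=\pm\al_i$ for some $j$. If
$w\al_j=\al_i$, then $j\notin D(w)=D(\la)$ and
$\langle wx,h_i\rangle=\langle x,h_j\rangle>0$. If $w\al_j=-\al_i$, then
$j\in D(\la)$ and $\langle wx,h_i\rangle=-\langle x,h_j\rangle>0$. Both cases
contradict the choice of $i$, and the claim follows.

Passing from $w$ to $s_iw$ lowers the number of positive coroots that are
negative on $wx$. So every element of $\Omega(\la,\nu)$ is joined to $w_x$
inside $\Omega(\la,\nu)$ by steps that change the length by one.
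\end{proof}

\subsection{}\label{star}
We recall the least dominant weight above $\la$, compare [B] and [S]. The set of
$\gamma=\sum c_i\al_i\in Q^+$ with $\la+\gamma$ dominant is non-empty. It is
closed under coefficientwise minima, because $\langle\al_j,h_i\rangle\leq0$ for
$i\neq j$. Let $\gamma$ be its least element. We put
$$ \la^\star=\la+\gamma,\qquad J(\la)=\{\,i\mid c_i>0\,\},\qquad
m(\la)=N_{D(\la)}+|J(\la)\setminus D(\la)|. $$
One reaches $\la^\star$ from $\la$ by repeatedly adding any $\al_i$ whose coroot
is negative on the current weight. The partition of $P$ according to $J(\la)$ is
a lattice version of the Langlands decomposition of $P\otimes\mathbb R$.

Call a pair $(D,J)$ \emph{admissible} if $D\subset J$ and every connected
component of $J$ meets $D$.

\begin{lemma}\label{adm}
If $\la$ is non-degenerate, then $(D(\la),J(\la))$ is admissible.
\end{lemma}

\begin{proof}
For $i\notin J(\la)$ we have
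$\langle\la,h_i\rangle\geq\langle\la^\star,h_i\rangle\geq0$, so
$D(\la)\subset J(\la)$. If a component $K$ of $J(\la)$ missed $D(\la)$, then
$\la$ would be $K$-dominant. The weight $\la^\star-\sum_{i\in K}c_i\al_i$ would
then be dominant, against the minimality of $\gamma$.
\end{proof}

\section{Some classes in $B$-cohomology}

\subsection{}
In this section $q=1$ and $k$ has characteristic $p>0$, so that $\HH^n(\la)$ is
the cohomology of the line bundle $\cL(\la)$ on $G/B$. We may take
$k=\mathbb F_p$. For $K\subset I$ let $P_K\supset B$ be the parabolic subgroup,
$V_K$ its unipotent radical and $G_K$ its Levi factor, and put $B_K=B\cap G_K$.
We write $H^n(B,-)$ for group cohomology. By [J, I.4.5 and II.4.7] there is a
spectral sequence
\begin{equation}\label{Bss}
H^a(B,\HH^b_K(\mu))\Longrightarrow H^{a+b}(B,\mu).
\end{equation}

\begin{lemma}\label{levi}
For $\mu\in\DZ R_K$ the restriction $H^n(B,\mu)\to H^n(B_K,\mu)$ is an
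isomorphism.
\end{lemma}

\begin{proof}
We have $B=B_K\ltimes V_K$. For $b>0$ the weights of $H^b(V_K,k)$ are non-empty
sums of roots from $R^+\setminus R_K$. So the central torus of $G_K$ has no
invariants in $H^b(V_K,k)\otimes\mu$. The Hochschild--Serre spectral sequence
shows that inflation from $B_K$ to $B$ is an isomorphism, and restriction is
left inverse to it.
\end{proof}

\subsection{}
The next Lemma enlarges the support of a class.

\begin{lemma}\label{cup}
Let $S$ and $K$ be disjoint subsets of $I$, and let
$\mu=-\sum_{j\in S}c_j\al_j$ with integers $c_j\geq0$. Let $\pi=p^r$ be larger
than $\langle\mu,h_i\rangle$ for all $i\in K$. Then $H^n(B,\mu)$ embeds in
$H^{n+N_K}(B,\mu-2\pi\rho_K)$.
\end{lemma}

\begin{proof}
Put $Y=P_K/B$ and let $F$ be the $r$-th power of its Frobenius morphism. The
canonical bundle of $Y$ is $\cL(-2\rho_K)$. Let $c$ be a generator of the
trivial module $\HH_K^{N_K}(-2\rho_K)$. Then $F^*c$ is a $P_K$-invariant element
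of $\HH_K^{N_K}(-2\pi\rho_K)$, and multiplication by it is a map of
$P_K$-modules
$$ \varphi:E=\HH^0_K(\mu)\longrightarrow M=\HH_K^{N_K}(\mu-2\pi\rho_K). $$

We show that $\varphi$ is injective. By the theorem of Andersen and Haboush
([A3], [H], [J, II.3.19]) the vector bundle $F_*\cL((\pi-1)\rho)$ on $Y$ is
trivial. The projection formula then gives $f\cdot F^*c\neq0$ for every non-zero
section $f$ of $\cL((\pi-1)\rho)$ on $Y$. The weight $(\pi-1)\rho-\mu$ is
$K$-dominant, so its line bundle has a non-zero section $t$ on $Y$. For
$0\neq s\in E$ we get $t\,\varphi(s)=ts\cdot F^*c\neq0$, as required.

The weight $\mu$ is $K$-dominant and $K\subset D(\mu-2\pi\rho_K)$. So
\eqref{Bss} gives
$$ H^n(B,E)\cong H^n(B,\mu),\qquad
H^n(B,M)\cong H^{n+N_K}(B,\mu-2\pi\rho_K), $$
the first map being induced by the evaluation $E\to\mu$. It remains to see that
$H^n(B,\varphi)$ is injective.

The restriction $H^n(B,E)\to H^n(B_S,E)$ is injective, since its composite with
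evaluation is an isomorphism by Lemma \ref{levi}. The unipotent radical of $B_S$
lies in $V_K$, which acts trivially on $E$ and on $M$. So both are sums of
characters of $B_S$, and $\varphi$ splits over $B_S$. Hence the composite
$H^n(B,E)\to H^n(B_S,M)$ is injective. It factors through $H^n(B,\varphi)$.
\end{proof}

\subsection{}\label{gamma}
Let $(D,J)$ be admissible. List $J\setminus D=\{j_1,\ldots,j_t\}$ by weakly
decreasing distance from $D$ in the Dynkin diagram of $J$. Then each $j_s$ has a
neighbour that comes later in the list or lies in $D$. Choose powers
$\pi_1,\ldots,\pi_{t+1}$ of $p$, with $\pi_1$ sufficiently large and each one
sufficiently large compared with the previous ones. Put
$$ \gamma=\pi_1\al_{j_1}+\cdots+\pi_t\al_{j_t}+2\pi_{t+1}\rho_D. $$

\begin{proposition}\label{classes}
We have $H^{N_D+t}(B_J,-\gamma)\neq0$. Let $\nu$ be a dominant weight orthogonal
to $R_J$, let $l\geq1$ be an integer, and define $\la$ by
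$\la+\rho=l(\nu-\gamma+\rho)$. Then $\la$ is non-degenerate, $D(\la)=D$ and
$J(\la)=J$.
\end{proposition}

\begin{proof}
Start from $H^0(B,k)=k$ and apply Lemma \ref{cup} with
$K=\{j_1\},\ldots,\{j_t\}$ and finally with $K=D$. Together with Lemma
\ref{levi} this gives the first statement.

For $i\in D$ the term $-2\pi_{t+1}$ makes $\langle\nu-\gamma,h_i\rangle\leq-2$.
For $i=j_s$ the later neighbour gives
$\langle\nu-\gamma,h_i\rangle\geq\pi_{s+1}-2\pi_s\geq0$. For $i\notin J$ we
clearly have $\langle\nu-\gamma,h_i\rangle\geq0$. So $\la$ is non-degenerate and
$D(\la)=D$.

Since $\la+l\gamma$ is dominant, $\delta=\la^\star-\la$ is supported on $J$. The
orthogonal projection of $\la^\star$ to the span of $R_J$ is
$(l-1)\rho_J-l\gamma+\delta$. It is $J$-dominant, so its coefficients in the
simple roots are non-negative. On $J$ every coefficient of $\gamma$ exceeds that
of $\rho_J$. Hence $\delta$ has support equal to $J$.
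\end{proof}

\section{The vanishing theorems}

\subsection{}
We return to an arbitrary field $k$ and an arbitrary $q\in k^\times$.

\begin{theorem}\label{main}
Let $\la\in P$ and let $L(\nu)$ be a composition factor of $\HH^n(\la)$. Then
there is $w\in W$ with
$$ l(w)=n,\qquad D(w)=D(\la),\qquad\nu\up w\cdot\la. $$
\end{theorem}

\begin{proof}
By Proposition \ref{lower} the set $\Omega(\la,\nu)$ has an element of length at
most $n$. By Lemma \ref{serre} the module $L(-w_0\nu)$ is a composition factor
of $\HH^{N-n}(-\la-2\rho)$. Since $\la$ is non-degenerate,
$D(-\la-2\rho)=I\setminus D(\la)$. So Proposition \ref{lower} also gives
$v\in W$ with
$$ l(v)\leq N-n,\qquad D(v)=I\setminus D(\la),\qquad
-w_0\nu\up v\cdot(-\la-2\rho). $$
Applying $-w_0$ to the last relation we obtain $\nu\up w_0v\cdot\la$. Moreover
$D(w_0v)=D(\la)$ and $l(w_0v)\geq n$. Thus $\Omega(\la,\nu)$ has an element of
length at least $n$. By Lemma \ref{interval} it has one of length $n$.
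\end{proof}

\subsection{}
The second theorem gives bounds that can be read off directly from $\la$.

\begin{theorem}\label{window}
For every $\la\in P$ we have
$$ \HH^n(\la)=0\quad\mbox{unless}\quad m(\la)\leq n\leq N-m(-\la-2\rho). $$
\end{theorem}

\begin{proof}
Suppose that $\HH^n(\la)\neq0$. For $K\subset D(\la)$, Lemma \ref{step} gives
$\mu\geq\la$ such that $\mu-\la$ is supported on $K$ and $\HH^{n'}(\mu)\neq0$
for some $n'\leq n-N_K$. Then $\la^\star\leq\mu^\star$, and therefore
\begin{equation}\label{supp}
J(\la)\subset K\cup J(\mu).
\end{equation}

We first show by induction on $n$ that $|J(\la)|\leq n$. If $D(\la)$ is empty,
then $\la$ is dominant and $J(\la)$ is empty. Otherwise take $K=\{i\}$ with
$i\in D(\la)$. Then \eqref{supp} gives $|J(\la)|\leq1+|J(\mu)|\leq1+n'\leq n$.

Now take $K=D(\la)$ and apply this inequality to $\mu$. By \eqref{supp} we get
$$ |J(\la)\setminus D(\la)|\leq|J(\mu)|\leq n-N_{D(\la)}, $$
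that is, $m(\la)\leq n$. The upper bound follows by Lemma \ref{serre}.
\end{proof}

\subsection{}\label{mixed}
Let $P(D,J)$ be the set of non-degenerate $\la$ with $D(\la)=D$ and $J(\la)=J$.
By Lemma \ref{adm} these sets, for admissible $(D,J)$, partition the
non-degenerate weights. So do the sets $-P(D,J)-2\rho$, and $-P(I,I)-2\rho$ is
the dominant cone.

For sharpness we make the following assumption.
\begin{itemize}
\item[$(*)$] The field $k$ has characteristic $p>0$, and $q$ has odd order
$l\geq1$, prime to $3$ if $\fg$ has a factor of type $G_2$.
\end{itemize}
This includes $q=1$ in every positive characteristic. Under $(*)$ the quantum
version of the Andersen--Haboush isomorphism holds, see [AW]:
\begin{equation}\label{qAH}
\HH^n((l-1)\rho+l\mu)\cong\HH^0((l-1)\rho)\otimes H^n(G/B,\cL(\mu))^{[1]}.
\end{equation}
Here $[1]$ denotes pullback by the quantum Frobenius map.

\begin{theorem}\label{sharp}
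Assume $(*)$, let $(D,J)$ be admissible, and put $m=N_D+|J\setminus D|$.
\begin{enumerate}
\item The least $n$ with $\HH^n(\la)\neq0$ for some $\la\in P(D,J)$ is $m$.
\item The largest $n$ with $\HH^n(\la)\neq0$ for some $\la\in-P(D,J)-2\rho$ is
$N-m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{serre} it suffices to prove (1), and by Theorem \ref{window} we
only need non-vanishing in degree $m$. Take $\gamma$ and $\nu$ as in
\ref{gamma}. We show that $\HH^m(\la)\neq0$ for
$\la+\rho=l(\nu-\gamma+\rho)$. This weight lies in $P(D,J)$ by Proposition
\ref{classes}. By \eqref{qAH} we may assume that $q=1$ and $\la=\nu-\gamma$.

Proposition \ref{classes} and Theorem \ref{window}, applied to the root system
$R_J$, give $\HH^b_J(-\gamma)=0$ for $b<m$. The spectral sequence
$$ H^a(G_J,\HH^b_J(-\gamma))\Longrightarrow H^{a+b}(B_J,-\gamma) $$
then shows that
$$ \HH^m_J(-\gamma)^{G_J}\cong H^m(B_J,-\gamma)\neq0. $$
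The group $V_J$ acts trivially on $\HH^m_J(-\gamma)$, and $\nu$ is a character
of $P_J$. Hence $\nu$ is a submodule of $\HH^m_J(\la)$, while $\HH^b_J(\la)=0$
for $b<m$. By \eqref{ss} the module $\HH^m(\la)\cong\HH^0(\HH^m_J(\la))$
contains $\HH^0(\nu)\neq0$.
\end{proof}

\subsection{}
We finish with some consequences. A dominant weight is a non-negative rational
combination of simple roots. So Theorem \ref{main} gives a criterion that does
not depend on $k$ or $q$.

\begin{corollary}\label{cone}
We have $\HH^n(\la)=0$ unless there is $w\in W$ with $l(w)=n$ and $D(w)=D(\la)$
such that $w\cdot\la$ is a non-negative rational combination of simple roots.
\end{corollary}

For example, let $\fg=\fsl_r$ and $\la=(\la_1,\ldots,\la_r)$, where
$\la_1\geq\cdots\geq\la_{r-1}$ and $\la_r\geq\la_{r-1}+2$. For $1\leq n<r$
exactly one $w$ has length $n$ and $D(w)=\{r-1\}$. For this $w$ we have
$$ w\cdot\la=(\la_1,\ldots,\la_{r-n-1},\ \la_r-n,\ \la_{r-n}+1,\ldots,
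\la_{r-1}+1). $$
So $\HH^n(\la)=0$ as soon as some initial segment of this sequence has a smaller
average than the whole sequence.

\subsection{}
Let $\fg=\fsl_{d+e}$ and consider the regular weights
$$ \la+\rho=(u_d,\ldots,u_1,v_1,\ldots,v_e),\qquad
u_d>\cdots>u_1,\quad v_1>\cdots>v_e. $$
The Weyl chamber of $\la+\rho$ is determined by the Young diagram
$Y=\{(s,t)\mid u_s<v_t\}$. In this chamber Bott's theorem gives cohomology in
degree $|Y|$. For non-empty $Y$ put
$$ m(Y)=\min\{\,a+b-1\mid a,b\geq1,\ (a+1,b+1)\notin Y\,\}. $$
For the full rectangle we have $|Y|=de$ and $m(Y)=\min(d,e)$.

\begin{corollary}
For all $k$ and $q$, the weights in the chamber of $Y$ have no cohomology in
degrees below $m(Y)$. Under $(*)$ some weight in this chamber has cohomology in
degree $m(Y)$.
\end{corollary}

\begin{proof}
Let $\la$ lie in the chamber, so that $D(\la)=\{d\}$. Let
$\{d-a+1,\ldots,d+b-1\}$ be the component of $J(\la)$ that contains $d$. Suppose
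that $a<d$ and $b<e$. As $d-a$ and $d+b$ are not in $J(\la)$, the coordinate of
$\la^\star+\rho$ in position $d-a$ is at most $u_{a+1}$, and the one in position
$d+b+1$ is at least $v_{b+1}$. Since $\la^\star$ is dominant,
$u_{a+1}>v_{b+1}$. So $(a+1,b+1)\notin Y$, and this also holds if $a=d$ or
$b=e$. Thus $m(\la)\geq a+b-1\geq m(Y)$, and Theorem \ref{window} gives the
first statement.

Now let $(a,b)$ realize the minimum. If $a>1$, then $(a,b+1)\in Y$, and if
$b>1$, then $(a+1,b)\in Y$. As $Y$ is non-empty, $(a,b)\in Y$ in all cases. Put
$D=\{d\}$ and $J=\{d-a+1,\ldots,d+b-1\}$, and take $\gamma$ as in \ref{gamma}.
By the proof of Theorem \ref{sharp} it suffices to find a dominant $\nu$
orthogonal to $R_J$ such that $\nu-\gamma+\rho$ has diagram $Y$.

Normalize $\nu+\rho$ to be $(a+b-1,\ldots,1,0)$ in the positions
$d-a+1,\ldots,d+b$. The coefficients of $\gamma$ grow rapidly towards $d$ from
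both sides. So the coordinates of $\nu-\gamma+\rho$ satisfy
$$ u_1<\cdots<u_a<0<v_b<\cdots<v_1, $$
with gaps as large as we wish. The other coordinates are those of $\nu+\rho$.
The $u_s$ with $s>a$ can be any strictly increasing integers $\geq a+b$, and the
$v_t$ with $t>b$ can be any strictly decreasing negative integers. Interleave
the former with $v_1,\ldots,v_b$, and the latter with $u_1,\ldots,u_a$, as
prescribed by $Y$. The remaining comparisons are correct because $(a,b)\in Y$
and $(a+1,b+1)\notin Y$.
\end{proof}

\begin{remark}\label{converse}
The conditions of Theorems \ref{main} and \ref{window} together do not imply
non-vanishing. Take $G=SL_5$, $q=1$, characteristic $p$, and $\la=(0,0,t,t,t)$
with $t$ large. The line bundle comes from $\mathcal O(-t)$ on the Grassmannian
of planes. By Kempf vanishing and Serre duality there, it has cohomology in
degree $6$ only. Since $m(\la)\leq4$, Theorem \ref{window} allows $n=5$.

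There is also $w$ of length $5$ with $D(w)=\{2\}$ and
$w\cdot\la=(t-2,t-2,2,t-1,3)$. All coefficients of this weight in the simple
roots tend to infinity with $t$, so $w\cdot\la-pQ^+$ contains a dominant $\nu$.
As $\mu-p\beta\up\mu$ for all $\mu\in P$ and $\beta\in R^+$ [J, II.6.4], we have
$\nu\up w\cdot\la$. Thus Theorem \ref{main} allows $n=5$ as well.
\end{remark}

\end{document}
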